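\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\z}{\mathscr{Z}}
\newcommand{\POG}{\mathsf{PreOrdGrp}}
\newcommand{\POA}{\mathsf{PreOrdAb}}
\newcommand{\MA}{\mathsf{Mono(Ab)}}
\newcommand{\Ker}{\mathsf{Ker}}

\begin{document}

\title[Central extensions of preordered groups: a direct proof]{\textsc{A direct proof of the characterization of central extensions of preordered groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

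\begin{abstract}
Gran and Michel showed that, for the reflection of preordered groups onto their abelian objects, central and normal extensions coincide, and that they are the regular epimorphisms which have a central kernel and are special homogeneous on the positive cones. We give an elementary proof of this theorem in less than a page. One implication identifies the kernel pair with a product, and the other applies the unit of the reflection to a commutator and to a difference of positive elements. The proof uses no intermediate reflection, no admissibility result, and neither the Galois theory of monoids nor that of groups. It applies unchanged to right-preordered groups. As complements, we verify admissibility directly, and we show that for the reflection onto the commutative objects a central extension need not be normal.
\end{abstract}
\keywords{Preordered groups, right-preordered groups, categorical Galois theory, central extension, normal extension, special homogeneous surjection.}
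\maketitle

\section*{Introduction}

A \emph{preordered group} can be presented as a pair $(G,P_G)$, in which $G=(G,+,0)$ is a possibly non-abelian group and the \emph{positive cone} $P_G$ is a conjugation-invariant submonoid of $G$. A morphism from $(G,P_G)$ to $(H,P_H)$ is a group homomorphism $f\colon G\to H$ with $f(P_G)\subseteq P_H$, and we write $\bar f\colon P_G\to P_H$ for its restriction. The resulting category $\POG$ was investigated by Clementino, Martins-Ferreira and Montoli \cite{CMFM}.

The pairs $(X,P_X)$ in which $X$ is abelian and $P_X$ is a subgroup form a full subcategory $\MA$. Gran and Michel \cite{GM} identified these pairs as the abelian objects of $\POG$, and studied the reflection
\begin{center}
\begin{tikzcd}
\POG \arrow[rr,bend left=9,"F"] & \bot & \MA \arrow[ll,hook',bend left=9,"U"]
\end{tikzcd}
\end{center}
by means of categorical Galois theory \cite{J,JK}. Their main theorem \cite[Theorem 6.3]{GM} says that a regular epimorphism $f\colon G\to H$ is a central extension for this reflection if and only if it is a normal extension, if and only if $\Ker(f)$ lies in the centre $Z(G)$ and $\bar f$ is a \emph{special homogeneous surjection} of monoids \cite{BMFMS}. Michel has since used it to obtain a Hopf formula for preordered groups \cite{M}.

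The proof in \cite{GM}, which is the only one we know of, factors $F$ through the category $\POA$ of preordered abelian groups. The first factor is shown to be admissible by a modularity argument, and its normal extensions are described with the help of the Galois theory of groups. The second factor is treated with the Galois theory of group completion, due to Montoli, Rodelo and Van der Linden \cite{MRV1} (see also \cite{MRV2} for related reflections of exact categories). The two halves are then joined by a lemma on trivial extensions for composite Galois structures, and by the results of \cite{BMFMS} on pullbacks of special homogeneous surjections.

In Theorem \ref{main} we prove the same statement without any of these steps, by leaving $F$ in one piece. The algebraic conditions on $f$ make its kernel $K$ an abelian object and its kernel pair a product $G\times K$, and the projection $G\times K\to G$ is a trivial extension. Conversely, if a pullback $Q\to E$ of $f$ is trivial, then whether an element of $K$ is zero, or positive, can be tested in $F(Q)$. There every commutator is zero and every difference of positive elements is positive, and these two facts give the two conditions.

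For groups, the decomposition of the kernel pair and the commutator argument are classical; see \cite{J,JK} for the Galois theory of central extensions of groups and \cite{BG} for the semi-abelian setting. The elementwise form \eqref{H} of homogeneity appears in \cite[Lemma 6.2]{GM}, and we derive it again from the definition. What we add is the observation that homogeneity is just what the classical decomposition needs in order to respect the cones, and that it can be read off from $F(Q)$ in the same way as centrality.

Sections \ref{sec:galois} and \ref{sec:F} fix the definitions, and the proof of the theorem is Section \ref{sec:main}. The other results are not used in that proof. Proposition \ref{admissible} is a direct verification of admissibility. Section \ref{sec:C} recovers the description in \cite{GM} of the normal extensions relative to $\POA$, and shows that they do not exhaust the central ones.

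\section{Galois structures on preordered groups and their extensions}\label{sec:galois}

We usually write $G$ for $(G,P_G)$, and we put $[x,y]=x+y-x-y$. The only outside facts we need are the following, from \cite[Section 2]{CMFM}.
\begin{itemize}
\item[(P1)] Finite limits in $\POG$ are computed on the groups and on the cones separately. In particular, a pair is positive in a product or in a pullback exactly when both its entries are, and the kernel $K$ of $f\colon G\to H$ has cone $P_K=K\cap P_G$.
\item[(P2)] A morphism $f$ is a regular epimorphism if and only if $f$ and $\bar f$ are surjective.
\item[(P3)] The effective descent morphisms are the regular epimorphisms.
\end{itemize}

Let $\mathscr X$ be a full reflective subcategory of $\POG$, closed under regular quotients, with reflector $R$, inclusion $U$ and unit $\eta$. Let $\E$ and $\z$ be the classes of regular epimorphisms of $\POG$ and of $\mathscr X$. Pullbacks and coequalizers in $\mathscr X$ are computed as in $\POG$, so $\z$ consists of the arrows of $\mathscr X$ that lie in $\E$. By (P1) and (P2), both classes contain the isomorphisms and are stable under composition and pullback, and $R(\E)\subseteq\z$ because $R$ is a left adjoint. Thus $(\POG,\mathscr X,R,U,\E,\z)$ is a \emph{Galois structure}, and the following notions of \cite{J,JK} apply to it.

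\begin{definition}\label{extensions}
A regular epimorphism $f\colon G\to H$ is called
\begin{itemize}
\item a \emph{trivial extension} if its naturality square
\begin{center}
\begin{tikzcd}
G \arrow[r,"\eta_G"] \arrow[d,"f"'] & R(G) \arrow[d,"R(f)"]\\
H \arrow[r,"\eta_H"'] & R(H)
\end{tikzcd}
\end{center}
is a pullback;
\item a \emph{central extension} if the projection $\pi_1\colon E\times_H G\to E$ is a trivial extension for some regular epimorphism $p\colon E\to H$;
\item a \emph{normal extension} if the projection $\pi_1\colon Eq(f)=G\times_H G\to G$ is a trivial extension.
\end{itemize}
\end{definition}

The general definitions ask that $p$, respectively $f$, be an effective descent morphism. By (P3) this holds automatically, and (P3) plays no further role.

\begin{definition}
The Galois structure is \emph{admissible} if, for every preordered group $B$ and every $\phi\colon X\to R(B)$ in $\z$, the morphism $R(B\times_{R(B)}X)\to X$ induced by the second projection is an isomorphism.
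\end{definition}

\section{The reflector $F\colon\POG\to\MA$ and the Galois structure $\Gamma$}\label{sec:F}

For a preordered group $G$, let $\eta_G\colon G\to G/[G,G]$ be the quotient map. Let $F(G)$ be the group $G/[G,G]$ with the cone
\[
P_{F(G)}=\{\eta_G(a)-\eta_G(b)\mid a,b\in P_G\},
\]
that is, the subgroup generated by $\eta_G(P_G)$. A morphism from $G$ to an object $X$ of $\MA$ factors as $v\cdot\eta_G$ for a unique group homomorphism $v$. The subgroup $v^{-1}(P_X)$ contains $\eta_G(P_G)$, hence also $P_{F(G)}$. So $F$ is the reflector onto $\MA$, and it agrees with the functor of \cite{GM}, where $P_{F(G)}$ is described as the group completion of $\eta_G(P_G)$. By (P2), $\MA$ is closed under regular quotients, and we obtain the Galois structure
\[
\Gamma=(\POG,\MA,F,U,\E,\z).
\]

The next result is \cite[Corollary 5.5]{GM}. Section \ref{sec:main} does not depend on it, but it too has a short direct proof.

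\begin{proposition}\label{admissible}
$\Gamma$ is admissible.
\end{proposition}

\begin{proof}
Let $\phi\colon X\to F(B)$ be in $\z$, and put $Q=B\times_{F(B)}X$. Both projections of $Q$ are surjective, since $\phi$ and $\eta_B$ are. As $X$ is abelian, the commutators of $Q$ are therefore the pairs $([b,b'],0)$ with $b,b'\in B$. Hence $[Q,Q]=[B,B]\times\{0\}=\Ker(\pi_2)$, and $F(Q)\to X$ is bijective.

It is also surjective on the cones. Given $x\in P_X$, write $\phi(x)=\eta_B(a)-\eta_B(b)$ with $a,b\in P_B$, and choose $y\in P_X$ with $\phi(y)=\eta_B(b)$. Then $(a,x+y)$ and $(b,y)$ lie in $P_Q$, and $x=\pi_2(a,x+y)-\pi_2(b,y)$.
\end{proof}

\section{Description of the $\Gamma$-normal and $\Gamma$-central extensions}\label{sec:main}

\begin{definition}\cite{BMFMS}
A surjective monoid homomorphism $h\colon M\to N$, with kernel pair projection $\pi_1\colon Eq(h)\to M$, is \emph{special homogeneous} if, for each $x\in M$, the maps $u\mapsto u+(x,x)$ and $u\mapsto (x,x)+u$ are bijections from $\pi_1^{-1}(0)$ to $\pi_1^{-1}(x)$.
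\end{definition}

Take $h=\bar f$, where $f\colon G\to H$ is a regular epimorphism with kernel $K$. The two maps send $(0,k)$, for $k\in P_K$, to $(x,k+x)$ and $(x,x+k)$. When $f(x)=f(y)$, the equations $y=k+x$ and $y=x+k$ have the unique solutions $y-x$ and $-x+y$ in $K$. So $\bar f$ is special homogeneous exactly when
\begin{equation}\label{H}
y-x\in P_G \ \text{ and } \ {-x}+y\in P_G \qquad\text{for all } x,y\in P_G \text{ with } f(x)=f(y).
\end{equation}

\begin{theorem}\label{main}
For a regular epimorphism $f\colon(G,P_G)\to(H,P_H)$ in $\POG$, with kernel $K$, the following are equivalent:
\begin{enumerate}
\item
\begin{itemize}
\item[(a)] $K\subseteq Z(G)$, and
\item[(b)] $\bar f$ is a special homogeneous surjection of monoids;
\end{itemize}
\item $f$ is a $\Gamma$-normal extension;
\item $f$ is a $\Gamma$-central extension.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{itemize}
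\item $(1)\Rightarrow(2)$: The group $K$ is abelian by (a), and $P_K$ is a subgroup by \eqref{H} with $y=0$. Consider the mutually inverse maps
\begin{equation}\label{shear}
\sigma\colon G\times K\to Eq(f),\qquad \sigma(x,k)=(x,x+k),\qquad \sigma^{-1}(x,y)=(x,-x+y).
\end{equation}
They are homomorphisms by (a). The first preserves the cones because $P_G$ is a monoid, and the second does so by \eqref{H}. Thus $\sigma$ identifies $\pi_1\colon Eq(f)\to G$ with the product projection $G\times K\to G$ in $\POG$.

The derived subgroup of $G\times K$ is $[G,G]\times\{0\}$, and the subgroup generated by $\eta_G(P_G)\times P_K$ is $P_{F(G)}\times P_K$. The naturality square of the projection is therefore
\begin{equation}\label{product square}
\begin{tikzcd}[column sep=large]
G\times K \arrow[r,"\eta_G\times 1"] \arrow[d] & F(G)\times K \arrow[d]\\
G \arrow[r,"\eta_G"'] & F(G),
\end{tikzcd}
\end{equation}
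with product projections as vertical arrows, and this is a pullback.

\item $(2)\Rightarrow(3)$: Take $p=f$.

\item $(3)\Rightarrow(1)$: Let $p\colon E\to H$ be a regular epimorphism for which $\pi_1\colon Q=E\times_H G\to E$ is trivial. The isomorphism $\langle\pi_1,\eta_Q\rangle\colon Q\to E\times_{F(E)}F(Q)$ sends $(0,k)$ to $(0,\eta_Q(0,k))$ for every $k\in K$. Hence
\begin{equation}\label{test}
\eta_Q(0,k)=0\ \Longrightarrow\ k=0,
\qquad\qquad
\eta_Q(0,k)\in P_{F(Q)}\ \Longrightarrow\ k\in P_G.
\end{equation}

For (a), let $k\in K$ and $g\in G$, and choose $e\in E$ with $p(e)=f(g)$. Then $(0,[k,g])=[(0,k),(e,g)]$ is a commutator in $Q$, so $\eta_Q$ sends it to $0$. By \eqref{test}, $[k,g]=0$.

For (b), let $x,y\in P_G$ with $f(x)=f(y)$, and choose $e\in P_E$ with $p(e)=f(x)$. Then
\[
(0,y-x)=(e,y)-(e,x)\qquad\text{and}\qquad(0,-x+y)=-(e,x)+(e,y)
\]
are differences of elements of $P_Q$, so $\eta_Q$ sends them into $P_{F(Q)}$. By \eqref{test}, $y-x$ and $-x+y$ lie in $P_G$, which is \eqref{H}. \qedhere
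\end{itemize}
\end{proof}

\begin{remark}
We have never used that the cones are invariant under conjugation. Allowing arbitrary submonoids as cones gives the category of \emph{right-preordered groups}, for which (P1)--(P3) were established by Clementino and Montoli \cite[Section 2]{CM}. Proposition \ref{admissible} and Theorem \ref{main} therefore hold, with the same proofs, for the reflection of right-preordered groups onto $\MA$.
\end{remark}

\section{The reflector $C\colon\POG\to\POA$ and its normal and central extensions}\label{sec:C}

Let $\POA$ be the full subcategory of the preordered groups whose underlying group is abelian. Its reflector is $C(G)=(G/[G,G],\eta_G(P_G))$, and we write $\Gamma_C$ for the associated Galois structure. The proof of Proposition \ref{admissible} shows that $\Gamma_C$ is admissible as well: in the last step one now has $\phi(x)=\eta_B(a)$ for some $a\in P_B$, so that $(a,x)\in P_Q$. The map \eqref{shear} also gives a short proof of \cite[Theorem 2.9]{GM}.

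\begin{theorem}\label{C normal}
A regular epimorphism $f\colon G\to H$ with kernel $K$ is a $\Gamma_C$-normal extension if and only if
\begin{itemize}
\item[(i)] $K\subseteq Z(G)$, and
\item[(ii)] $a-b+c\in P_G$ for all $a,b,c\in P_G$ with $\eta_G(a)=\eta_G(b)$ and $f(b)=f(c)$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof of (a) in Theorem \ref{main} involves only the underlying groups, on which $C$ and $F$ agree. So $\Gamma_C$-normality implies (i), and we may assume (i) throughout. Then $\sigma$ identifies $Eq(f)$ with the group $G\times K$ equipped with the cone
\[
S=\{(b,k)\mid b\in P_G \text{ and } b+k\in P_G\}.
\]
On the underlying groups, the naturality square of $\pi_1$ is the pullback \eqref{product square}. By (P1), it is a pullback in $\POG$ exactly when $S$ contains every pair $(a,k)$ with $a\in P_G$ and $(\eta_G(a),k)\in(\eta_G\times 1)(S)$. This says that $a+k\in P_G$ whenever $k\in K$, the elements $a$, $b$, $b+k$ lie in $P_G$, and $\eta_G(a)=\eta_G(b)$. Setting $c=b+k$ turns it into (ii).
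\end{proof}

The $\Gamma_C$-central extensions are not described in \cite{GM}. In contrast with Theorem \ref{main}, they form a strictly larger class.

\begin{proposition}
There is a $\Gamma_C$-central extension which is not $\Gamma_C$-normal.
\end{proposition}

\begin{proof}
Let $H$ be the integral Heisenberg group, let $z$ generate $[H,H]=Z(H)\cong\mathbb Z$, and put $P_H=\{nz\mid n\ge0\}$. Let $G$ and $E$ both be the group $H\times\mathbb Z$, with the cones
\[
P_G=\{(nz,m)\mid 0\le m\le n\},\qquad P_E=\{(nz,n)\mid n\ge 0\}.
\]
These three submonoids are central, hence invariant under conjugation, and the projections $f\colon G\to H$ and $p\colon E\to H$ are regular epimorphisms.

Condition (ii) of Theorem \ref{C normal} fails for $a=(0,0)$, $b=(z,0)$ and $c=(z,1)$, since $a-b+c=(0,1)\notin P_G$. So $f$ is not $\Gamma_C$-normal.

The pullback $Q=E\times_H G$ is the group $H\times\mathbb Z\times\mathbb Z$ with the cone $P_Q=\{(nz,n,m)\mid 0\le m\le n\}$, and $\pi_1(h,n,m)=(h,n)$. As in \eqref{product square}, the naturality square of $\pi_1$ is a pullback of groups. Suppose that $q=(h,n,m)$ satisfies $\pi_1(q)\in P_E$ and $\eta_Q(q)\in\eta_Q(P_Q)$. The first condition gives $h=nz$ and the second gives $0\le m\le n$, so $q\in P_Q$. The square is thus a pullback in $\POG$, and $f$ is $\Gamma_C$-central.
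\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D.~Bourn and M.~Gran, \emph{Central extensions in semi-abelian categories}, J. Pure Appl. Algebra \textbf{175} (2002), 31--44.

\bibitem{BMFMS} D.~Bourn, N.~Martins-Ferreira, A.~Montoli and M.~Sobral, \emph{Schreier split epimorphisms in monoids and in semirings}, Textos de Matem\'atica (S\'erie B) \textbf{45}, Universidade de Coimbra, 2013.

\bibitem{CMFM} M.~M.~Clementino, N.~Martins-Ferreira and A.~Montoli, \emph{On the categorical behaviour of preordered groups}, J. Pure Appl. Algebra \textbf{223} (2019), 4226--4245.

\bibitem{CM} M.~M.~Clementino and A.~Montoli, \emph{Right-preordered groups from a categorical perspective}, arXiv:2406.10071 (2024).

\bibitem{GM} M.~Gran and A.~Michel, \emph{Central extensions of preordered groups}, arXiv:2303.03970. References are to the version of March 2023.

\bibitem{J} G.~Janelidze, \emph{Pure Galois theory in categories}, J. Algebra \textbf{132} (1990), 270--286.

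\bibitem{JK} G.~Janelidze and G.~M.~Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra \textbf{97} (1994), 135--161.

\bibitem{M} A.~Michel, \emph{A Hopf formula for the fundamental group in the category of preordered groups}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{LXVII} (2026), no.~1.

\bibitem{MRV1} A.~Montoli, D.~Rodelo and T.~Van der Linden, \emph{A Galois theory for monoids}, Theory Appl. Categ. \textbf{29} (2014), 198--214.

\bibitem{MRV2} A.~Montoli, D.~Rodelo and T.~Van der Linden, \emph{A criterion for reflectiveness of normal extensions}, arXiv:1602.02515 (2016).

\end{thebibliography}

\end{document}
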